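\documentclass{amsart}

\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\numberwithin{figure}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFK}{\mathit{HFK}}
\newcommand{\CFL}{\mathit{CFL}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ys}{\mathbf{y}}
\newcommand{\us}{\mathbf{u}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}

\title{Band surgeries, grid diagrams, and the torsion order of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

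\begin{document}

\begin{abstract}
Juh\'asz, Miller, and Zemke compared the knot Floer torsion orders of the two
ends of a knot cobordism in terms of its genus and its number of local maxima.
We give an elementary proof of their inequality, which needs neither the link
Floer TQFT nor naturality. In a grid diagram, band surgery replaces the Floer
complex by a subcomplex. The inequality follows from one commutator identity
between counts of rectangles, divided by a variable in two different ways.
\end{abstract}

\maketitle

\section{Introduction}

Many invariants bound the genus of a surface joining two knots, but few say
anything about its critical points. The torsion in knot Floer homology does
both. In this paper, we explain why by counting rectangles in a single grid.

Let $K$ be a knot in $S^3$, and let $\bF=\bF_2$. The knot Floer homology
$\HFK^-(K)$ of Ozsv\'ath--Szab\'o \cite{OS04} and Rasmussen \cite{Ras03} is a
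finitely generated graded $\bF[v]$-module. The \emph{torsion order} of $K$ is
\[
\Ord_v(K):=\min\{k\ge 0 : v^k\cdot \Tor \HFK^-(K)=0\}.
\]
All links and cobordisms will be smooth and oriented, and the height function
on a cobordism in $[0,1]\times S^3$ will be Morse. We give a new proof of the
following result of Juh\'asz, Miller, and Zemke \cite{JMZ20}:

\begin{thm}\label{thm:main}
If $S$ is a connected cobordism from a knot $K_0$ to a knot $K_1$, and $S$ has
$M$ local maxima, then
\[
\Ord_v(K_0)\le \max\{M,\Ord_v(K_1)\}+2g(S).
\]
\end{thm}

Their lower bounds for the bridge index, the fusion number, and the
band-unlinking number are all consequences of this inequality.

\subsection{Band surgeries on split links}

Write $K\sqcup U_m$ for the split union of $K$ with an $m$-component unlink.
Cut at a suitable level, $S$ exhibits one knot as a band surgery on two links
of this form. So it suffices to compare $K$ with a knot $J$ obtained from
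$K\sqcup U_m$ by surgery on $b$ bands.

In a suitable grid, the complex $C'$ of $J$ and the complex $C$ of
$K\sqcup U_m$ satisfy $v^bC\subseteq C'\subseteq C$. By itself, this shows that
the two torsion orders differ by at most $b$. To do better, we use operators
$\Phi_1,\dots,\Phi_m$ and $A_1,\dots,A_m$, which act on both complexes and
satisfy
\[
\Phi_iA_j+A_j\Phi_i\simeq \delta_{ij}\,v.
\]
Since $J$ is connected, $A_j$ is divisible by $v$ on $C'$. Since $K\sqcup U_m$
is split, $\Phi_i$ is divisible by $v$ on $H_*(C)$. Each of these two facts
saves $m$ powers of $v$ in one direction of the comparison.

\subsection{Previous proofs}

The argument in \cite{JMZ20} computes the map induced by the double of $S$. It
is short, but it rests on three substantial results: the decorated cobordism
maps and their composition law \cite{Zem19a}, the formula for adding a tube to
a surface \cite{JZ18}, and the invariance of the maps under tubing in
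2-spheres, from Zemke's work on ribbon concordance \cite{Zem19b}. Kang
\cite{Kan22} gave another proof of Zemke's ribbon concordance theorem, still
within the TQFT. The variants of Theorem~\ref{thm:main} due to Gong--Marengon
\cite{GM20} and Allen--Livingston \cite{AL22} also use doubling.

We use none of these results, and we assign no map to a birth, a death, or an
isotopy. The only input from Floer theory is that a grid diagram computes the
link Floer complex up to homotopy equivalence \cite{OS08,MOS09}. On the other
hand, we make no claim about the TQFT maps themselves.

\subsection{Related work}

The tools we combine are known. Sarkar \cite{Sar11} realized saddles by
exchanging two markings of a grid in his proof of the genus bound from $\tau$.
The inclusions $v^bC\subseteq C'\subseteq C$ are a form of his saddle maps and
of those in \cite[Section~8.3]{OSS15}. Alishahi and Eftekhary \cite{AE20}
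bounded torsion orders using maps whose composite is a power of the variable,
and Zhuang \cite{Zhu21} did this for crossing changes in grids. The operators
$\Phi_i$ and $\Psi_j$ below are sums of basepoint actions
\cite{BL12,Sar15,Zem19a}, and the $A_j$ are relative homology actions
\cite{Ni14,BLS17}. Their commutation relations appear in \cite{BLS17,Zem19a},
and Lambert-Cole \cite{LC17} studied the Clifford module structure given by the
basepoint actions. Wang \cite{Wan21} used the freeness of the homology action
to detect split links. What we add is the observation that these relations can
replace the 4-dimensional part of the proof.

\section{Background on link Floer homology and grid diagrams}

Throughout, $[f,h]:=fh+hf$. For a link $L=L_0\cup\dots\cup L_m$, we use the
rings
\[
R:=\bF[v_0,\dots,v_m]\qquad\text{and}\qquad R[\us]:=R[u_1,\dots,u_m],
\]
and we put $u_0:=0$.

\subsection{The link Floer complex}

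Take an admissible Heegaard diagram for $L$ with basepoints $w_i$ and $z_i$ on
$L_i$. Let $\cC(L)$ be its Floer complex over $R[\us]$, in which a holomorphic
disk $\phi$ has weight $\prod_{i=0}^m u_i^{n_{w_i}(\phi)}v_i^{n_{z_i}(\phi)}$.
In particular, only disks that avoid $w_0$ count. This is the filtered complex
$\CFL^-(L)$ of \cite{OS08} with $u_0=0$, where the exponent of $v_i$ records
the drop in the $i$th Alexander filtration. The same rule turns filtered maps
and homotopies into $R[\us]$-linear ones, so the homotopy type of $\cC(L)$ is
an invariant. For a knot, $\cC(K)=\CFK^-(K)$, with $v=v_0$.

The next lemma is a standard special case of the connected sum formula. Let
$\Lambda:=\bF[\theta_1,\dots,\theta_m]/(\theta_1^2,\dots,\theta_m^2)$, and let
$\Theta_i$ denote multiplication by $\theta_i$.

\begin{lem}\label{lem:split}
If $L=K\sqcup U_m$ and $L_0=K$, then
\[
\cC(L)\simeq\Big(\CFK^-(K)\otimes_{\bF[v_0]}R[\us]\otimes_{\bF}\Lambda,\ \
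\partial_K+\sum_{i=1}^m u_iv_i\Theta_i\Big).
\]
\end{lem}

\begin{proof}
In a doubly pointed diagram for $K$, draw $m$ disjoint pairs of small circles
$\alpha_i$, $\beta_i$ in the region containing $w_0$, each pair meeting in two
points. Place $w_i$ and $z_i$ in the bigon inside both circles. This is an
admissible diagram for $L$. An index one disk avoiding $w_0$ is either a disk
of the old diagram, or one of the three bigons of some pair. The middle bigon
contributes $u_iv_i\Theta_i$, and the other two cancel.
\end{proof}

\subsection{Grid diagrams}

We follow the conventions of \cite{MOST07}. A toroidal grid diagram $G$ for $L$
has one $O$ and one $X$ in each row and column. The link runs from $O$ to $X$
in rows and from $X$ to $O$ in columns, with vertical strands on top. Give each
$O$ on $L_i$ the weight $u_i$, and each $X$ on $L_i$ the weight $v_i$. The
weight $\wt(r)$ of a region $r$ is the product of the weights of the markings
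in it. The complex $\cC(G)$ is freely generated over $R[\us]$ by the grid
states, and
\[
\partial\xs=\sum_{\ys}\ \sum_{r\colon\xs\to\ys}\wt(r)\,\ys.
\]
Here $r$ runs over the empty rectangles from $\xs$ to $\ys$. The lower left and
upper right corners of $r$ belong to $\xs$, and the other two belong to $\ys$.

\begin{thm}[Manolescu--Ozsv\'ath--Sarkar]\label{thm:MOS}
If $G$ has size $n$, then $\cC(G)$ is homotopy equivalent over $R[\us]$ to a
direct sum of $2^{n-m-1}$ copies of $\cC(L)$.
\end{thm}

In \cite[Sections~2 and~3]{MOS09}, each $O$ has its own variable, and one
obtains a single copy; see also \cite[Theorem~1.1]{MOST07}. The form above
follows in the usual way. Two variables on the same component act homotopically
\cite[Section~2.3]{MOST07}. Equating them therefore gives the cone of a
null-homotopic map, which is two copies of the complex.

For a square $p$ of the grid, let $\cA_p$ be defined like $\partial$, but using
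only the rectangles that contain $p$. Then
\begin{equation}\label{eq:annuli}
[\partial,\cA_p]=\wt(\text{row of }p)+\wt(\text{column of }p).
\end{equation}
Indeed, the left side counts the pairs of rectangles in $\partial^2$, each
multiplied by the multiplicity of its total domain at $p$. As in the proof that
$\partial^2=0$ \cite[Section~2.2]{MOST07}, every such domain occurs twice,
except for the rows and columns, which occur once.

\subsection{Band surgeries}

\begin{lem}\label{lem:bands}
Suppose $L'$ is obtained from $L$ by surgery on $b$ disjoint oriented bands.
Then $L$ and $L'$ have grid diagrams $G$ and $G'$ which agree outside $b$
disjoint $2\times2$ blocks. In each block, $G$ has $X$-markings in the upper
left and lower right squares, and $G'$ has them in the other two squares.
\end{lem}

\begin{proof}
Shrink the bands along their cores. All small oriented bands are locally alike
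up to isotopy, so there is a diagram of $L$ in which each surgery appears as in
Figure~\ref{fig:band}. Outside these $b$ pictures, approximate the diagram by
horizontal and vertical segments in general position, turning each crossing so
that the vertical strand is on top. If the pictures are small enough, the two
rows of each picture are adjacent, and so are its two columns.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\begin{scope}
\draw[gray!60] (-1,-1) grid (1,1);
\draw[thick,->] (-2,0.5)--(-0.5,0.5)--(-0.5,2);
\draw[thick,->] (2,-0.5)--(0.5,-0.5)--(0.5,-2);
\node[fill=white,inner sep=1pt] at (-0.5,0.5) {$X$};
\node[fill=white,inner sep=1pt] at (0.5,-0.5) {$X$};
\fill (0,0) circle (2.5pt);
\node at (-1.7,-1.7) {$G$};
\end{scope}
\begin{scope}[xshift=7cm]
\draw[gray!60] (-1,-1) grid (1,1);
\draw[thick] (-2,0.5)--(-0.68,0.5);
\draw[thick,->] (-0.32,0.5)--(0.5,0.5)--(0.5,-2);
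\draw[thick] (2,-0.5)--(0.68,-0.5);
\draw[thick,->] (0.32,-0.5)--(-0.5,-0.5)--(-0.5,2);
\node[fill=white,inner sep=1pt] at (0.5,0.5) {$X$};
\node[fill=white,inner sep=1pt] at (-0.5,-0.5) {$X$};
\fill (0,0) circle (2.5pt);
\node at (-1.7,-1.7) {$G'$};
\end{scope}
\end{tikzpicture}
\caption{Left: one strand enters from the west and turns north, and another
enters from the east and turns south. Right: the clasp obtained by surgery on a
band with a full twist joining the two corners. The dot is the center of the
block.}\label{fig:band}
\end{figure}

\section{Knot Floer homology and band surgeries}

The only algebra we need is the following:

\begin{lem}\label{lem:commutator}
Let $f_1,\dots,f_m$ and $h_1,\dots,h_m$ be endomorphisms of an $\bF$-vector
space $T$ such that $[f_i,h_j]=\delta_{ij}$. If $f_1\cdots f_m=0$, then $T=0$.
\end{lem}

\begin{proof}
We have $[f_i\cdots f_m,h_i]=f_{i+1}\cdots f_m$. So we can remove the factors
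one at a time, until we find that the identity of $T$ is zero.
\end{proof}

The next proposition contains all the Floer theory in the proof of
Theorem~\ref{thm:main}.

\begin{prop}\label{prop:bands}
Suppose the knot $J$ is obtained from $L=K\sqcup U_m$ by surgery on $b$
disjoint oriented bands. Then
\begin{align}
\Ord_v(K)&\le \Ord_v(J)+b-m,\label{eq:down}\\
\Ord_v(J)&\le \max\{m,\Ord_v(K)\}+b-m.\label{eq:up}
\end{align}
\end{prop}

\begin{proof}
Note that $b\ge m$, since $J$ is connected. Let $L_0=K$, and take grids $G$ for
$L$ and $G'$ for $J$ as in Lemma~\ref{lem:bands}. They have the same grid
states and the same $O$-markings.

\smallskip
\emph{Step 1: The commutator identity.}
For each $i$, choose a marking $O_i$ on $L_i$. For $1\le j\le m$, travel along
$J$ from $O_0$ to $O_j$, and let $P_j$ be the set of squares in which we meet
an $X$-marking of $G'$. Consider the endomorphism
$\cA_j:=\sum_{p\in P_j}\cA_p$ of $\cC(G)$. Each $p\in P_j$ shares its row with
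the preceding $O$ on our path, and its column with the following one. In $G$,
the row and the column through an $O$ on $L_i$ both have weight $u_iv_i$. Hence
the sum of Equation~\eqref{eq:annuli} over $P_j$ telescopes to
\begin{equation}\label{eq:telescope}
[\partial,\cA_j]=u_0v_0+u_jv_j=u_jv_j.
\end{equation}
Expand in the variables $u_1,\dots,u_m$, up to first order:
\[
\partial=d+\sum_i u_i\Phi_i+\cdots,\qquad
\cA_j=A_j+\sum_i u_iB_{ij}+\cdots.
\]
The coefficients are counts of rectangles, and act on the free $R$-module $D$
generated by the grid states. By $\partial^2=0$ and
Equation~\eqref{eq:telescope}, $(D,d)$ is a complex, $\Phi_i$ and $A_j$ are
chain maps, and
\begin{equation}\label{eq:key}
[\Phi_i,A_j]+[d,B_{ij}]=\delta_{ij}\,v_i.
\end{equation}
Let $C$ be the free $\bF[v]$-complex obtained from $(D,d)$ by setting every
$v_i$ equal to $v$.

\smallskip
\emph{Step 2: Dividing $A_j$ by $v$.}
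Let $e(\xs)$ be the number of block centers belonging to the state $\xs$, and
let $C'$ be the submodule of $C$ with basis $\xs':=v^{e(\xs)}\xs$. Then
\[
v^bC\subseteq C'\subseteq C.
\]
For a rectangle $r$ from $\xs$ to $\ys$, let $X(r)$ and $X'(r)$ count the
$X$-markings of $G$ and of $G'$ in $r$. A block contributes $1$ to $X'(r)-X(r)$
if its center is a corner of $r$ in $\xs$, contributes $-1$ if its center is a
corner in $\ys$, and contributes $0$ otherwise. Thus
\[
X'(r)-X(r)=e(\xs)-e(\ys),
\]
and so the term $\xs\mapsto v^{X(r)}\ys$ is the same as
$\xs'\mapsto v^{X'(r)}\ys'$.

It follows that $d$, $\Phi_i$, $A_j$, and $B_{ij}$ all preserve $C'$. As $d$
counts the rectangles containing no $O$, we have $(C',d)=\cC(G')$. By
Theorem~\ref{thm:MOS}, $H_*(C')$ is a direct sum of copies of $\HFK^-(J)$.

Every rectangle counted by $A_j$ or $B_{ij}$ contains an $X$-marking of $G'$,
so these maps are divisible by $v$ on $C'$. Since $C'$ is free, we may divide
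Equation~\eqref{eq:key} by $v$. We obtain chain maps $\Psi_j$ such that
\begin{equation}\label{eq:knot}
A_j=v\Psi_j\ \text{ on } C',\qquad
[\Phi_i,\Psi_j]=\delta_{ij}\ \text{ on } H_*(C').
\end{equation}

\smallskip
\emph{Step 3: Dividing $\Phi_i$ by $v$.}
By Theorem~\ref{thm:MOS}, there is a homotopy equivalence
$F=F_0+\sum_i u_iF_i+\cdots$ from $\cC(G)$ to a direct sum of copies, say $N$,
of the complex in Lemma~\ref{lem:split}. Its constant term $F_0$ is a homotopy
equivalence over $R$, and gives identifications
\[
H_*(D)\cong\big(\HFK^-(K)[v_1,\dots,v_m]\otimes\Lambda\big)^{\oplus N},\qquad
H_*(C)\cong\big(\HFK^-(K)\otimes\Lambda\big)^{\oplus N}.
\]
The coefficient of $u_i$ in $F\partial=\partial F$ shows that $F_i$ is a
homotopy from $F_0\Phi_i$ to $v_i\Theta_iF_0$. So $\Phi_i=v_i\Theta_i$ on
$H_*(D)$, and Equation~\eqref{eq:key} becomes
$v_i[\Theta_i,A_j]=\delta_{ij}v_i$ there. For $i\ge1$, multiplication by $v_i$
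is injective on $H_*(D)$, so we may cancel it. (This is why we kept the
variables $v_i$ distinct.) The natural map $H_*(D)\to H_*(C)$ sets every $v_i$
equal to $v$. It is surjective and commutes with $\Phi_i$, $\Theta_i$, and
$A_j$. Hence
\begin{equation}\label{eq:link}
\Phi_i=v\Theta_i\quad\text{and}\quad[\Theta_i,A_j]=\delta_{ij}
\qquad\text{on } H_*(C).
\end{equation}

\smallskip
\emph{Step 4: The two inequalities.}
Let $k=\Ord_v(J)$, and let $\xi\in C$ be a cycle whose class is torsion. Since
$v^bC\subseteq C'$, the cycle $v^b\xi$ lies in $C'$ and is torsion in
$H_*(C')$. By Equation~\eqref{eq:knot}, and since $C$ is free,
\[
v^{k+b-m}A_1\cdots A_m\,\xi=v^k\,\Psi_1\cdots\Psi_m(v^b\xi).
\]
By the choice of $k$, the right side is a boundary in $C'$, hence in $C$. So
$A_1\cdots A_m$ vanishes on
\[
T:=v^{k+b-m}\Tor H_*(C).
\]
Every $\bF[v]$-linear endomorphism of $H_*(C)$ preserves $T$, so
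Equation~\eqref{eq:link} and Lemma~\ref{lem:commutator} give $T=0$. This
proves~\eqref{eq:down}.

Now let $k=\max\{m,\Ord_v(K)\}$, and let $\eta\in C'$ be a cycle whose class is
torsion. It is also torsion in $H_*(C)$, where Equation~\eqref{eq:link} gives
\[
v^{k-m}\,\Phi_1\cdots\Phi_m[\eta]=v^k\,\Theta_1\cdots\Theta_m[\eta]=0.
\]
Thus $v^{k-m}\Phi_1\cdots\Phi_m\eta$ is a boundary in $C$, and $v^b$ times it
is a boundary in $C'$. So $\Phi_1\cdots\Phi_m$ vanishes on
$v^{k+b-m}\Tor H_*(C')$. By Equation~\eqref{eq:knot} and
Lemma~\ref{lem:commutator}, this module is zero, which proves~\eqref{eq:up}.
\end{proof}

It remains to cut the cobordism in two.

\begin{customthm}{\ref{thm:main}}
If $S$ is a connected cobordism from a knot $K_0$ to a knot $K_1$, and $S$ has
$M$ local maxima, then
\[
\Ord_v(K_0)\le \max\{M,\Ord_v(K_1)\}+2g(S).
\]
\end{customthm}

\begin{proof}
Let $S$ have $m$ local minima and $b$ saddles, so that $2g(S)=b-m-M$. Without
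changing these numbers, we can isotope $S$ so that the minima come first, the
saddles all occur at one level, and the maxima come last; see
\cite[Lemma~2.1]{Sar11}. Then $K_1\sqcup U_M$ is obtained from $K_0\sqcup U_m$
by surgery on $b$ disjoint oriented bands.

Form a graph whose vertices are the $m+1$ components of $K_0\sqcup U_m$ and
whose edges are the bands. It is connected, because $S$ stays connected when we
remove disks around its extrema. Surgery on the $m$ bands of a spanning tree
turns $K_0\sqcup U_m$ into a knot $J$. The same knot is obtained from
$K_1\sqcup U_M$ by surgery on the duals of the other $b-m$ bands. Applying
\eqref{eq:down} to the first description and \eqref{eq:up} to the second, we get
\[
\Ord_v(K_0)\le\Ord_v(J)\le\max\{M,\Ord_v(K_1)\}+(b-m)-M.\qedhere
\]
\end{proof}

\end{document}
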